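\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title[Orthogonal chords in Finsler disks via polygons]
{A Finite-Dimensional Proof of the Multiplicity of Orthogonal Geodesic Chords in Finsler Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
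We give a short proof of Corona's multiplicity theorem for orthogonal geodesic chords in a Finsler $N$-disk without orthogonal-tangent chords.
A reversible metric has at least $N$ geometrically distinct orthogonal chords.
An arbitrary metric has two with different energies, unless one starts from every boundary point; an example shows that this exception is necessary.
The proof iterates one explicit map on a compact space of geodesic polygons, whose vertices lie in the disk and whose sides may leave it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a manifold of dimension $N\ge2$ with a Finsler metric $F$ of class $C^3$.
Let $\oOmega\subset\M$ be an \emph{$N$-disk}, that is, a compact domain with $C^2$ boundary which is homeomorphic to the closed unit ball of $\R^N$.

\begin{definition}
A \emph{chord} is a geodesic $\gamma:[0,1]\to\oOmega$ that meets $\p\Omega$ exactly at the times $0$ and $1$.
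A nonzero vector $v$ at $q\in\p\Omega$ is \emph{orthogonal} if $d_vF^2(q,v)$ vanishes on $T_q\p\Omega$.
A chord with orthogonal initial velocity is
\begin{itemize}
\item an \emph{orthogonal Finsler geodesic chord} (OFGC) if its final velocity is orthogonal;
\item an \emph{orthogonal-tangent Finsler geodesic chord} (OTFGC) if its final velocity is tangent to $\p\Omega$.
\end{itemize}
Chords are \emph{geometrically distinct} if their images differ.
The \emph{energy} of a chord is $\J(\gamma)=\frac12\int_0^1F^2(\gamma,\dot\gamma)\,ds$, half the square of its length.
\end{definition}

Lusternik and Schnirelmann \cite{LS} found $N$ orthogonal chords in every convex body of $\R^N$, and Bos \cite{Bos} did so in convex Riemannian disks.
Interest in nonconvex disks comes from Seifert's conjecture on brake orbits (cf.\ \cite{Seifert,GGP20}), whose version for Hamiltonians of classical type leads to Finsler metrics (cf.\ \cite{CG}).
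Giamb\`o, Giannoni and Piccione \cite{GGP18} replaced convexity by the absence of orthogonal-tangent chords in the Riemannian case.
Corona \cite{Corona} extended their result to Finsler metrics.
We prove his theorem in the following form.

\begin{theorem}\label{thm:main}
Suppose that the $N$-disk $\oOmega$ has no OTFGC.
\begin{enumerate}
\item If $F$ is reversible, there are at least $N$ geometrically distinct OFGCs.
Their energies can be taken pairwise different, unless there are uncountably many geometrically distinct OFGCs.
\item For any $F$, there are two OFGCs with different energies, unless every point of $\p\Omega$ is the initial point of an OFGC.
\end{enumerate}
\end{theorem}

The exception in (2), in which there are infinitely many geometrically distinct OFGCs, is not written in \cite[Theorem 1.3]{Corona}.
The proof there, however, obtains different energies only after assuming that the nonconstant critical curves are finite in number.
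With no exception the assertion is false, as Remark~\ref{rem:example} shows.
Theorem~\ref{thm:main} is thus the full result of \cite{Corona}, under the same hypotheses, with the exceptional case made precise.

The proofs in \cite{GGP18,Corona} study the energy on the $H^1$ curves contained in $\oOmega$.
They require a regularity theorem for geodesics with an obstacle, obtained in \cite{Corona} by penalization.
They also require a constrained Palais--Smale condition, deformation lemmas, and estimates of a relative category (cf.\ \cite{CGGP}).
It is remarked in \cite{GGP18} that one could instead use a shortening process based on the local uniqueness of minimizing geodesics with an obstacle.

We shall need none of these tools.
We use polygons made of ordinary geodesics of $\M$, and we constrain \emph{only their vertices}.
The main observation is that, for one sufficiently large number of sides, the nonconstant critical polygons are already OFGCs, with no passage to the limit (Section~\ref{sec:critical}).
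Indeed, such a polygon first returns to the boundary transversally, and the constraint can only bend it further outward, so a next vertex would lie outside $\oOmega$.
We then lower the energy by an explicit map (Section~\ref{sec:short}), and we count critical values along its orbits by a parity argument (Section~\ref{sec:count}).

Several ingredients are borrowed.
Broken geodesics are classical (cf.\ \cite[\S16]{Milnor}).
The initial family of paths, and the idea of applying the hypothesis at the first return to the boundary, come from \cite{GGP18}.
The shortening map is a step of the gradient projection method \cite{Goldstein}.
Counting critical points by imposing conditions at widely spaced times along an orbit is a device from cuplength estimates in Morse and Floer theory (see \cite{AH} and its references).
The parity argument follows the geometric proof of the Borsuk--Ulam theorem \cite[\S2.2]{Matousek}.

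\section{Setting and Notation}

As in \cite{Corona}, we regard $\M$ as a $C^3$ submanifold without boundary of some $\R^m$.
The Euclidean product and norm are $\sprod{\cdot}{\cdot}$ and $\norm{\cdot}$.
We fix a $C^2$ function $\Phi:\M\to\R$ with $\Omega=\{\Phi<0\}$, $\p\Omega=\{\Phi=0\}$ and $d\Phi\neq0$ on $\p\Omega$.
We also fix a homeomorphism $\Psi$ of $\oOmega$ onto the closed unit ball of $\R^N$.
It maps $\p\Omega$ onto the unit sphere $S$, and we put $\Sigma=S\times S$.

\subsection{On the Finsler metric}
The function $F$ is positive and $C^3$ off the zero section and positively homogeneous of degree one, and $F^2$ has positive definite fiberwise Hessian off the zero section (see \cite{BCS} for background).
We usually omit base points.
The metric is \emph{reversible} if $F(-v)=F(v)$.

The Legendre map $\Leg(v)=\frac12d_vF^2(v)$ is positively homogeneous of degree one and $C^1$ off the zero section, so it is locally Lipschitz on $T\M$.
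It is injective on each fiber, because $F^2$ is strictly convex.
Euler's identity and the convexity of $F$ give
\begin{equation}\label{eq:fund}
\Leg(v)[v]=F(v)^2,\qquad \Leg(v)[\xi]\le F(v)F(\xi).
\end{equation}

A vector $v\ne0$ at a point of $\p\Omega$ is orthogonal if and only if $\Leg(v)=\lambda\,d\Phi$ for some $\lambda\in\R$.
In that case
\begin{equation}\label{eq:sign}
\lambda\,d\Phi[v]=F(v)^2>0 .
\end{equation}
So $v$ is not tangent to $\p\Omega$, and it points inward exactly when $\lambda<0$.
The inward orthogonal direction is therefore unique, and \emph{an OFGC is determined by its initial point}.

\subsection{Short geodesics}
In a chart, the geodesic equation gives $\ddot\gamma$ as a function of $(\gamma,\dot\gamma)$ which is $C^1$ for $\dot\gamma\neq0$ and positively homogeneous of degree two in $\dot\gamma$.
This function is then $C^1$ everywhere, and so is the geodesic flow.
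Let $\gamma_v$ be the geodesic with initial velocity $v$.
By the inverse function theorem and compactness, there are an open set $U\supset\oOmega$ and $\rho>0$ such that $v\mapsto(\gamma_v(0),\gamma_v(1))$ is a $C^1$ diffeomorphism from $\{v\in TU:F(v)<\rho\}$ onto an open subset of $\M\times\M$.
We call these geodesics $\gamma_v|_{[0,1]}$ \emph{short}.

The initial and final velocities $v(p,q)$ and $w(p,q)$ of the short geodesic from $p$ to $q$ are $C^1$ functions of $(p,q)$, and they vanish for $p=q$.
By the first variation formula, its energy $e(p,q)=\frac12F^2(v(p,q))$ satisfies
\begin{equation}\label{eq:firstvar}
de(p,q)[\xi,\eta]=\Leg(w(p,q))[\eta]-\Leg(v(p,q))[\xi].
\end{equation}
In particular, $de$ is locally Lipschitz, also along the diagonal.

\subsection{Geometry of the disk}
The first lemma is a standard fact on sets of positive reach (cf.\ \cite[\S4]{Federer}).

\begin{lemma}\label{lem:proj}
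Let $A$ be $\oOmega$ or $\p\Omega$.
There is $r>0$ such that every $z\in\R^m$ at distance at most $r$ from $A$ has a unique nearest point $P_A(z)\in A$, and $P_A$ is $2$-Lipschitz on the set of such $z$.
\end{lemma}

\begin{proof}
Cover $A$ by finitely many $C^2$ coordinate balls and half-balls.
If $p,q\in A$ are close, a coordinate segment from $p$ to $q$ is a curve in $A$ with initial velocity $\xi=q-p+O(\norm{q-p}^2)$, uniformly in $p$ and $q$.
If $p$ is a nearest point to $z$, then $\sprod{z-p}{\xi}\le0$, and hence
\[
\sprod{z-p}{q-p}\le C\norm{z-p}\,\norm{q-p}^2 .
\]
After enlarging $C$, this holds for all $q\in A$ by the Cauchy--Schwarz inequality.
Let $z,z'$ be within $r=1/(4C)$ of $A$, with nearest points $p,p'$.
Adding the two corresponding inequalities gives
\[
\norm{p-p'}^2-\sprod{z-z'}{p-p'}\le\tfrac12\norm{p-p'}^2 .
\]
Thus $\norm{p-p'}\le2\norm{z-z'}$, which proves both claims.
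\end{proof}

\begin{lemma}\label{lem:family}
There is a continuous map $c:\Sigma\times[0,1]\to\oOmega$, uniformly Lipschitz in the last variable, such that $c(a,b,0)=\Psi^{-1}(a)$ and $c(b,a,s)=c(a,b,1-s)$.
\end{lemma}

\begin{proof}
Interpolate the paths $s\mapsto\Psi^{-1}((1-s)a+sb)$ linearly in $\R^m$ between the times $0,1/n,\dots,1$.
By uniform continuity, for one large $n$ all the resulting paths stay within distance $r$ of $\oOmega$.
Compose them with $P_{\oOmega}$.
\end{proof}

For nearby $p,q\in\oOmega$ we have $F(v(p,q))=O(\norm{p-q})$.
Hence we can fix $L>0$ such that, for all large $k$ and all $(a,b)\in\Sigma$, consecutive entries of
\[
\sigma(a,b)=\big(c(a,b,i/k)\big)_{i=0}^k
\]
are joined by short geodesics of length at most $L/k$.
Note that $L$ does not depend on $k$.

\subsection{Polygons and their energy}
A \emph{polygon} is a point $x=(x_0,\dots,x_k)\in\M^{k+1}$ such that each $x_i$, $i<k$, is joined to $x_{i+1}$ by a short geodesic, called a \emph{side}.
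We set
\[
E(x)=k\sum_{i=0}^{k-1}e(x_i,x_{i+1}),\qquad
Q=\p\Omega\times\oOmega^{\,k-1}\times\p\Omega,
\]
and we let $X$ be the set of polygons $x\in Q$ with $E(x)\le L^2/2$.
Then $\sigma$ maps $\Sigma$ continuously into $X$.
A polygon in $X$ has total length at most $L$, by the Cauchy--Schwarz inequality, and each of its sides has length at most $L/\sqrt k$.
We require $L/\sqrt k<\rho$, so that $X$ is compact.

Let $v_i=v(x_i,x_{i+1})$ and $w_i=w(x_{i-1},x_i)$ be the outgoing and incoming velocities at $x_i$, with $w_0=0$ and $v_k=0$.
By \eqref{eq:firstvar},
\begin{equation}\label{eq:dE}
\p_{x_i}E=k\big(\Leg(w_i)-\Leg(v_i)\big).
\end{equation}
The next definition is the Lagrange multiplier rule for $E$ on $Q$.

\begin{definition}\label{def:crit}
A polygon $x\in X$ is \emph{critical} if
\begin{equation}\label{eq:crit}
\Leg(v_i)=\Leg(w_i)+\lambda_i\,d\Phi(x_i),\qquad i=0,\dots,k,
\end{equation}
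for real numbers $\lambda_i$ such that $\lambda_i=0$ when $x_i\in\Omega$, and $\lambda_i\ge0$ when $0<i<k$.
\end{definition}

\section{Regularity of the critical polygons}\label{sec:critical}

This section contains the only use of the hypothesis on OTFGCs.
Its purpose is the following result.

\begin{proposition}\label{prop:crit}
Suppose that there is no OTFGC, and let $k$ be sufficiently large.
If $x\in X$ is critical and $E(x)>0$, then the sides of $x$ form an OFGC from $x_0$ to $x_k$, of energy $E(x)$.
\end{proposition}

For $\theta>0$, a vector $v\neq0$ is called \emph{$\theta$-outward} if it is based on $\p\Omega$ and $d\Phi[v]\ge\theta F(v)$.

\begin{lemma}\label{lem:theta}
If there is no OTFGC, then for some $\theta>0$ the following vectors are $\theta$-outward:
\begin{enumerate}
\item the orthogonal vectors $v$ with $d\Phi[v]>0$;
\item the final velocities of the chords of length at most $L$ that start orthogonally.
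\end{enumerate}
\end{lemma}

\begin{proof}
The unit orthogonal vectors form a compact set on which $d\Phi[v]\neq0$, so (1) holds for small $\theta$.

If (2) fails for every $\theta$, there are chords $\gamma_n:[0,\ell_n]\to\oOmega$, parametrized by arc length and starting orthogonally, with $\ell_n\le L$ and $0\le d\Phi[\dot\gamma_n(\ell_n)]\to0$.
Along a subsequence, $\ell_n\to\ell$ and $\dot\gamma_n(0)\to v$, where $v$ is orthogonal and $d\Phi[v]<0$.
By compactness of $\oOmega$ and continuity of the geodesic flow, $\gamma_v$ is defined on $[0,\ell]$, stays in $\oOmega$, and is tangent to $\p\Omega$ at time $\ell$.
As $d\Phi[v]<0$, we have $\ell>0$, and $\gamma_v$ has a first return to $\p\Omega$ at a time $s\in(0,\ell]$.
Either $s=\ell$, or $s$ is an interior maximum point of $\Phi\circ\gamma_v$.
In both cases $\dot\gamma_v(s)$ is tangent to $\p\Omega$, which gives an OTFGC.
\end{proof}

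\begin{lemma}\label{lem:corner}
If $w$ is $\theta$-outward and $\Leg(v)=\Leg(w)+\lambda\,d\Phi$ with $\lambda\ge0$, then $v$ is $\theta$-outward.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $v=w$.
Let $\lambda>0$.
Since $\Leg(v)[w]>0$, we have $v\ne0$.
Put $\xi=v/F(v)-w/F(w)$.
By \eqref{eq:fund}, $\Leg(v)[\xi]\ge0\ge\Leg(w)[\xi]$.
Hence $d\Phi[\xi]\ge0$, that is, $d\Phi[v]/F(v)\ge d\Phi[w]/F(w)\ge\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Take $\theta$ from Lemma~\ref{lem:theta}.
By Taylor's formula and compactness, there are $C,\delta>0$ such that every $\theta$-outward unit vector $v$ satisfies
\[
\Phi(\gamma_v(s))\ge\theta s-Cs^2>0\qquad\text{for }0<s\le\delta .
\]
None of these constants depends on $k$, so we may require $L/\sqrt k\le\delta$.
Every side of a polygon in $X$ then has length at most $\delta$ and ends in $\oOmega$.
Therefore
\begin{equation}\label{eq:star}
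\text{a side can have $\theta$-outward velocity only at its final vertex.}
\end{equation}

Let $x$ be critical with $E(x)>0$, and let $i<k$ be the first index with $v_i\ne0$.
Then $x_i=x_0\in\p\Omega$ and $w_i=0$, so $v_i$ is orthogonal by \eqref{eq:crit}.
By \eqref{eq:star} and Lemma~\ref{lem:theta}(1), it points inward.
Thus $\lambda_i<0$ by \eqref{eq:sign}, which forces $i=0$.

Let $j\ge1$ be the first positive index with $x_j\in\p\Omega$.
For $0<i<j$, equation \eqref{eq:crit} gives $v_i=w_i$.
So the first $j$ sides form a single geodesic, of length at most $L$, which enters $\Omega$ orthogonally.
At its first return to $\p\Omega$, its velocity is $\theta$-outward by Lemma~\ref{lem:theta}(2).
By \eqref{eq:star}, this return occurs at a vertex, necessarily the $j$-th.
Hence this geodesic is a chord and $w_j$ is $\theta$-outward.

If $j<k$, then $v_j$ is $\theta$-outward by Lemma~\ref{lem:corner}, contrary to \eqref{eq:star}.
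So $j=k$, and $w_k$ is orthogonal by \eqref{eq:crit}.
Parametrized on $[0,1]$, the chord is an OFGC with speed $kF(v_0)$ and energy $\frac12k^2F(v_0)^2=E(x)$.
\end{proof}

From now on we assume that there is no OTFGC, and we fix $k$ as in Proposition~\ref{prop:crit}.

\section{The shortening map}\label{sec:short}

To lower the energy of a polygon, we take a small step against the gradient and project back to $Q$.
We write $\mR(x_0,\dots,x_k)=(x_k,\dots,x_0)$.

\begin{proposition}\label{prop:D}
There is a homotopy $D_t:X\to X$, $t\in[0,1]$, from the identity to a map $D=D_1$, such that
\begin{enumerate}
\item $E(Dx)\le E(x)$, with equality only if $x$ is critical;
\item if $F$ is reversible, then $\mR X=X$ and every $D_t$ commutes with $\mR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $E$ to a neighbourhood of $X$ in $(\R^m)^{k+1}$ by composing each variable with the same $C^2$ tubular retraction onto $\M$.
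By \eqref{eq:firstvar}, $\nabla E$ is $K$-Lipschitz, for some $K$, on a compact neighbourhood of $X$.
Let $P$ be the nearest point projection onto $Q$.
It acts factor by factor, so it is defined and continuous near $Q$ by Lemma~\ref{lem:proj}.
For a small $\tau>0$, set
\[
D_t(x)=P\big(x-t\tau\nabla E(x)\big).
\]

Let $x\in X$, $t>0$, $g=\nabla E(x)$ and $y=D_t(x)$.
Since $x\in Q$, we have $\norm{y-x+t\tau g}\le t\tau\norm g$.
Hence
\[
\norm{y-x}\le2\tau\norm g,\qquad
\sprod{g}{y-x}\le-\frac{\norm{y-x}^2}{2\tau}.
\]
If $\tau$ is small enough, independently of $x$ and $t$, the segment from $x$ to $y$ lies in the above neighbourhood and
\[
E(y)\le E(x)+\sprod{g}{y-x}+K\norm{y-x}^2\le E(x)-\norm{y-x}^2 .
\]
In particular $y\in X$.

If $E(Dx)=E(x)$, then $Dx=x$, so $x$ is the point of $Q$ nearest to $x-\tau g$.
Therefore $\p_{x_i}E[\xi]\ge0$ whenever $\xi$ is the initial velocity of a curve leaving $x_i$ in the $i$-th factor of $Q$.
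For $x_i\in\Omega$, this gives $\p_{x_i}E=0$.
For $x_i\in\p\Omega$, it shows that $\p_{x_i}E$ is a multiple of $d\Phi(x_i)$, and a nonpositive multiple if $0<i<k$.
By \eqref{eq:dE}, $x$ is critical.

If $F$ is reversible, the reverse of a short geodesic between points of $U$ is a short geodesic of the same energy.
So the linear isometry $\mR$ preserves $Q$, $X$, and $E$ near $X$.
It then commutes with $P$ and $\nabla E$, and (2) follows.
\end{proof}

\section{Counting Lemmas}\label{sec:count}

We first show that an orbit of $D$ which repeatedly visits a set without nonconstant critical polygons detects many critical values.
A topological lemma will then supply such orbits.
Define the endpoint map and the antidiagonal by
\[
\beta:X\to\Sigma,\quad\beta(x)=(\Psi(x_0),\Psi(x_k)),\qquad
\A=\{(a,-a):a\in S\}.
\]
Powers of $D$ and $D_t$ denote iterates.

\begin{lemma}\label{lem:count}
Let $n\ge1$, and let $Z\subset X$ be a closed set containing no critical polygon of positive energy.
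Suppose that for every integer $T\ge1$ there is $x\in X$ with
\[
D^{T}x,\ D^{2T}x,\ \dots,\ D^{nT}x\in Z,\qquad
\beta\big(D^{(n+1)T}x\big)\in\A .
\]
Then there are $n+1$ critical polygons with pairwise different positive energies.
\end{lemma}

\begin{proof}
The function $\Delta=E-E\circ D$ is continuous and nonnegative, and it vanishes only at critical polygons.
Polygons with different endpoints have positive energy.
By compactness, there are $\mu,\epsilon>0$ such that $E\ge\mu$ on $\beta^{-1}(\A)$ and $\Delta\ge\epsilon$ on $Z\cap\{E\ge\mu\}$.

Given $T$, take $x$ as in the statement.
Its orbit has energy at least $\mu$ up to time $(n+1)T$, and the sum of $\Delta$ along the orbit is at most $L^2/2$.
So for each $j=0,\dots,n$ there is an integer $t_j$, with $jT<t_j\le(j+1)T$, such that $y_j=D^{t_j}x$ satisfies
\[
\Delta(y_j)\le\frac{L^2}{2T},\qquad E(y_j)\ge\mu .
\]
For $j\ge1$ we have $t_{j-1}\le jT<t_j$, and therefore
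\[
E(y_{j-1})-E(y_j)\ge\Delta(D^{jT}x)\ge\epsilon .
\]
Let $T\to\infty$ along a sequence for which $y_0,\dots,y_n$ converge in $X$.
The limits are critical, and their energies are at least $\mu$ and at least $\epsilon$ apart.
\end{proof}

We shall use the basic fact of intersection theory modulo $2$ (cf.\ \cite[Chapter 2, \S\S3--4]{GP}), in the following form.

\begin{quote}
\emph{Parity.}
Let $V$ be a smooth manifold with boundary, $W$ a smooth manifold, and $B\subset W$ a compact submanifold of codimension $\dim V-1$, where $W$ and $B$ have no boundary.
Let $H:V\to W$ be continuous, with $H^{-1}(B)$ compact.
If $H|_{\p V}$ is smooth and transverse to $B$ near each point of $\p V\cap H^{-1}(B)$, then the number of these points is even.
\end{quote}

Indeed, a small compactly supported perturbation, fixed on $\p V$, makes $H$ smooth and transverse to $B$ near the preimage of $B$.
That preimage is then a compact $1$-manifold whose boundary consists of the given points.

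\begin{lemma}\label{lem:top}
Let $h_t:\Sigma\to\Sigma$ be a homotopy with $h_0=\mathrm{id}$, and let $\iota(a,b)=(b,a)$.
\begin{enumerate}
\item If every $h_t$ commutes with $\iota$, then every continuous $f:\Sigma\to\R^{N-1}$ with $f\circ\iota=-f$ has a zero on $h_1^{-1}(\A)$.
\item Every continuous $g:\Sigma\to S$ homotopic to the projection $(a,b)\mapsto a$ maps $h_1^{-1}(\A)$ onto $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2).
Let $g_t$ be a homotopy from the projection to $g$, and let $a_0\in S$.
Consider
\[
H:[0,1]\times\Sigma\to\Sigma\times S,\qquad H(t,z)=(h_t(z),g_t(z)),
\]
and the submanifold $B=\A\times\{a_0\}$, of codimension $2N-2$.
At $t=0$ the map is $(a,b)\mapsto(a,b,a)$, and the preimage of $B$ is the single point $(a_0,-a_0)$.
The intersection is transverse, because the dimensions are complementary and $(\xi,\eta,\xi)$ is tangent to $B$ only if $\xi=\eta=0$.
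By parity, $H$ must also meet $B$ at $t=1$.

For (1), let $\pi:\R^N\to\R^{N-1}$ forget the last coordinate, and set
\[
H(t,z)=\big(h_t(z),\,(1-t)\pi(a-b)+tf(z)\big),\qquad z=(a,b).
\]
Let $\Sigma^\circ$ be the complement of the diagonal in $\Sigma$, and put
\[
V=\{(t,z):h_t(z)\in\Sigma^\circ\},\qquad
W=\Sigma^\circ\times\R^{N-1},\qquad B=\A\times\{0\}.
\]
Then $V$ is open in $[0,1]\times\Sigma$, and $B$ has codimension $2N-2$ in $W$.
The set $H^{-1}(B)\subset V$ is compact, being closed in $[0,1]\times\Sigma$.

The map $H:V\to W$ is equivariant for the involutions $(t,z)\mapsto(t,\iota z)$ and $(z,y)\mapsto(\iota z,-y)$, and $B$ is invariant.
Both involutions are free; for the first, note that $\iota z=z$ implies $h_t(z)\notin\Sigma^\circ$.
So $H$ descends to a map between the quotient manifolds.

At $t=0$, the preimage of $B$ consists of the two points $(a,-a)$ with $\pi(a)=0$, which $\iota$ exchanges.
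These intersections are transverse: if $(\xi,\eta,\pi(\xi-\eta))$ is tangent to $B$, then $\eta=-\xi$ and $\pi(\xi)=0$, so $\xi=0$ because $\xi\perp a$.
In the quotient there is thus exactly one intersection at $t=0$, and it is transverse.
By parity, there is also an intersection at $t=1$.
\end{proof}

\section{Proof of the main theorem}

It remains to apply the two counting lemmas to the family $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\beta\circ\sigma=\mathrm{id}$, for every $j\ge1$ the maps $\beta\circ D_t^{\,j}\circ\sigma$ form a homotopy of $\Sigma$ that starts at the identity.

We first prove (2).
Suppose that no OFGC starts at some point $p\in\p\Omega$.
By Proposition~\ref{prop:crit}, the set $Z=\{x\in X:x_0=p\}$ contains no critical polygon of positive energy.
Given $T\ge1$, apply Lemma~\ref{lem:top}(2) to $h_t=\beta\circ D_t^{2T}\circ\sigma$, taking for $g$ the first component of $\beta\circ D^T\circ\sigma$.
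We obtain $z\in\Sigma$ with $g(z)=\Psi(p)$ and $h_1(z)\in\A$.
Thus $x=\sigma(z)$ satisfies $D^Tx\in Z$ and $\beta(D^{2T}x)\in\A$.
Lemma~\ref{lem:count}, with $n=1$, and Proposition~\ref{prop:crit} give two OFGCs with different energies.

To prove (1), let $F$ be reversible.
The reverse of an OFGC is then an OFGC.
Since an OFGC is determined by its initial point, two facts follow.
\begin{itemize}
\item Two OFGCs with the same image have the same set of endpoints, so they agree up to reversal and have the same energy.
\item The endpoints of an OFGC $\gamma$ are different. Otherwise $\gamma$ would equal its reverse, and $\dot\gamma(1/2)$ would vanish.
\end{itemize}
By the first fact, we may assume that there are at most countably many OFGCs, and it suffices to find $N$ of them with different energies.
By the second, there is $u\in\R^N$ which is perpendicular to none of the vectors $\Psi(\gamma(0))-\Psi(\gamma(1))$, where $\gamma$ is an OFGC.
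Set
\[
\varphi(x)=\sprod{u}{\Psi(x_0)-\Psi(x_k)},\qquad Z=\{x\in X:\varphi(x)=0\}.
\]
By Proposition~\ref{prop:crit}, $Z$ contains no critical polygon of positive energy.

We have $\sigma\circ\iota=\mR\circ\sigma$, $\beta\circ\mR=\iota\circ\beta$ and $\varphi\circ\mR=-\varphi$, and $D_t$ commutes with $\mR$.
Hence, for every $T\ge1$, Lemma~\ref{lem:top}(1) applies to
\[
h_t=\beta\circ D_t^{NT}\circ\sigma,\qquad
f=\big(\varphi\circ D^{jT}\circ\sigma\big)_{j=1}^{N-1}.
\]
It gives $x=\sigma(z)$ such that $D^{jT}x\in Z$ for $j=1,\dots,N-1$ and $\beta(D^{NT}x)\in\A$.
Lemma~\ref{lem:count}, with $n=N-1$, and Proposition~\ref{prop:crit} give $N$ OFGCs with pairwise different energies.
\end{proof}

\begin{remark}\label{rem:example}
The exception in Theorem~\ref{thm:main}(2) is needed even if $F$ is assumed not to be reversible.
Let $\oOmega$ be the closed unit ball in $\M=\{q\in\R^N:\norm q<2\}$, with the non-reversible Randers metric
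\[
F(q,v)=\norm v+\tfrac12\sprod qv .
\]
The second term is the differential of $\norm q^2/4$, a function which is constant on $\p\Omega$.
So the chords are reparametrized straight segments, and their lengths are the Euclidean ones.
In particular, there is no OTFGC.
For $\xi\in T_q\p\Omega$ we have $\Leg(v)[\xi]=F(v)\sprod v\xi/\norm v$, so orthogonality to $\p\Omega$ has its Euclidean meaning.
The OFGCs are therefore exactly the diameters, and all of them have energy $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH}
P.~Albers and D.~Hein,
\emph{Cuplength estimates in Morse cohomology},
J. Topol. Anal. \textbf{8} (2016), 243--272; arXiv:1310.5080.

\bibitem{BCS}
D.~Bao, S.-S.~Chern and Z.~Shen,
\emph{An Introduction to Riemann--Finsler Geometry},
Springer, New York, 2000.

\bibitem{Bos}
W.~Bos,
\emph{Kritische Sehnen auf Riemannschen Elementarraumst\"ucken},
Math. Ann. \textbf{151} (1963), 431--451.

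\bibitem{Corona}
D.~Corona,
\emph{A multiplicity result for orthogonal geodesic chords in Finsler disks},
Discrete Contin. Dyn. Syst. \textbf{41} (2021).
Our references are to the version arXiv:2010.05604v1.

\bibitem{CGGP}
D.~Corona, R.~Giamb\`o, F.~Giannoni and P.~Piccione,
\emph{On the relative category in the brake orbits problem},
Topol. Methods Nonlinear Anal. \textbf{61} (2023).

\bibitem{CG}
D.~Corona and F.~Giannoni,
\emph{Brake orbits for Hamiltonian systems of the classical type via geodesics in singular Finsler metrics},
Adv. Nonlinear Anal. \textbf{11} (2022), doi:10.1515/anona-2022-0222.

\bibitem{Federer}
H.~Federer,
\emph{Curvature measures},
Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{GGP18}
R.~Giamb\`o, F.~Giannoni and P.~Piccione,
\emph{Multiple orthogonal geodesic chords in nonconvex Riemannian disks using obstacles},
Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~117; arXiv:1807.00887.

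\bibitem{GGP20}
R.~Giamb\`o, F.~Giannoni and P.~Piccione,
\emph{Multiple orthogonal geodesic chords and a proof of Seifert's conjecture on brake orbits},
arXiv:2002.09687.

\bibitem{Goldstein}
A.~A.~Goldstein,
\emph{Convex programming in Hilbert space},
Bull. Amer. Math. Soc. \textbf{70} (1964), 709--710.

\bibitem{GP}
V.~Guillemin and A.~Pollack,
\emph{Differential Topology},
Prentice-Hall, Englewood Cliffs, 1974.

\bibitem{LS}
L.~Lusternik and L.~Schnirelmann,
\emph{M\'ethodes topologiques dans les probl\`emes variationnels},
Hermann, Paris, 1934.

\bibitem{Matousek}
J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam Theorem},
Springer, Berlin, 2003.

\bibitem{Milnor}
J.~Milnor,
\emph{Morse Theory},
Princeton University Press, Princeton, 1963.

\bibitem{Seifert}
H.~Seifert,
\emph{Periodische Bewegungen mechanischer Systeme},
Math. Z. \textbf{51} (1948), 197--216.

\end{thebibliography}

\end{document}
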